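# Optimal deterministic parallel linear programming in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d$, we solve linear programs with $d$ variables and $n$ constraints deterministically in $O(\log n)$ time and $O(n)$ work on the EREW PRAM. Both bounds are optimal, even on the CREW PRAM. The previous best time was $O(\log n(\log\log n)^{d-1})$. When only arithmetic on the input is charged, we show that $n$ processors need $\Theta(\log\log n)$ rounds, improving the $O((\log\log n)^d)$ bound of Ajtai and Megiddo. On the CRCW PRAM we reduce the exponent of $\log\log n$ from $d$ to $2$.

## 1. Introduction

Linear programming in fixed dimension $d$ takes linear time sequentially [Me]. With randomization, it takes constant time almost surely on $n$ CRCW processors [AlM]. To our knowledge, the best deterministic parallel bounds are the following.

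* **EREW and CREW PRAM.** Dyer [Dy] obtained time $O(\log n(\log\log n)^{d-1})$. Goodrich and Ramos [GR] achieved this with linear work; see also Dyer and Sen [DS]. For $d=2$, Chen and Xu [CX] obtained $O(\log n\log^* n)$ time with linear work. Whether $O(\log n)$ time and $O(n)$ work are possible on the CREW PRAM is listed as an open problem in the *Handbook of Discrete and Computational Geometry* [GS].
* **Arithmetic rounds.** Ajtai and Megiddo [AjM] obtained $O((\log\log n)^d)$ rounds with $n$ processors, counting only arithmetic operations. This is optimal for $d=1$.
* **CRCW PRAM.** Goodrich and Ramos [GR] obtained $O((\log\log n)^d)$ time with linear work.

In an *arithmetic round*, each processor finds the sign of a constant-degree polynomial in $O(1)$ input numbers. Choosing the tests is free, as in Valiant's comparison model [Va]. Our PRAMs have unit-cost real arithmetic, as is usual for this problem.

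We prove the following for every fixed $d$. All algorithms are deterministic, and none assumes general position.

**Theorem 1.** Linear programming can be solved in $O(\log n)$ time with $O(n/\log n)$ EREW processors.

**Theorem 2.** With $n$ processors, $\Theta(\log\log n)$ arithmetic rounds are necessary and sufficient for linear programming.

**Theorem 3.** On the CRCW PRAM, linear programming can be solved in $O((\log\log n)^2)$ time with $n$ processors, and in $(\log\log n)^{2+o(1)}$ time with $O(n)$ work.

Theorem 1 answers the Handbook's question, in the weaker EREW model. Its time is optimal because OR reduces to one-variable linear programming and needs $\Omega(\log n)$ CREW time [CDR]. Theorem 2 is new for $d\ge2$, and Theorem 3 improves the known bound for $d\ge3$. We do not determine whether $O(\log\log n)$ time is possible on the CRCW PRAM itself. All three upper bounds also hold for the smallest enclosing ball.

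### Method and credit

Our method resembles the streaming convex hull algorithm of Farach-Colton, Li and Tsai [FLT]. Its predecessor solved exact linear programs to decide how to prune, and this nesting cost $O(\delta^{-2})$ passes. They instead solve many small groups independently and prune by *quantiles of the pooled local answers*, which costs $O(\delta^{-1})$ passes.

The exponents in the parallel bounds above also come from nested exact subproblems, and we too avoid this nesting. We solve many small groups and judge each constraint by the fraction of local optima it violates. In one dimension, this fraction is its quantile among the local answers. Processors then never have to agree on a current solution. On an expander, almost all of them can estimate this fraction quickly. A constraint whose estimate arrives late belongs to an exponentially small set, so we can afford to compensate it with exponentially many copies.

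We also use Clarkson's reweighting [Cl], implemented by replication as in [AlM] and in the randomized gossip algorithm of [HSS]. Summarizing groups is standard in derandomization [CM, GR, Ch]. Correcting a shrinking set of errors in the background is in the spirit of [AKS].

## 2. Setting

We work with an LP-type problem $(H,w)$, where $|H|=n$. The function $w$ maps subsets of $H$ to a totally ordered set and is monotone. It is also *local*: if $S\subseteq S'$, $w(S)=w(S')$ and $w(S'\cup\{h\})>w(S')$, then $w(S\cup\{h\})>w(S)$.

We assume that there are constants $\kappa$ and $k$ with three properties.

1. Every $S\subseteq H$ has a subset of size at most $\kappa$ with the same value. We call any set of at most $\kappa$ constraints a *candidate*.
2. Constraints $h$ and candidates $B$ have vectors $p_h,y_B\in\mathbb R^k$ such that $w(B\cup\{h\})>w(B)$ if and only if $\langle p_h,y_B\rangle>0$. In that case $h$ *violates* $B$.
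3. These vectors can be computed, and the values of two candidates compared, with $O(1)$ arithmetic operations and sign tests.

**Linear programming.** Consider minimizing $c\cdot x$ subject to constraints $a\cdot x\le b$. Restrict $x$ to $[-\Omega,\Omega]^d$. Let $w(S)$ be the lexicographic minimum of $(c\cdot x,x_1,\dots,x_d)$ subject to $S$, or $\infty$ if $S$ is infeasible. Take $\kappa=k=d+1$ and $p_h=(a,-b)$. Take $y_B=(x,1)$ for the minimizer $x$, or $y_B=0$ if $B$ is infeasible.

The large number $\Omega$ is handled symbolically. Every real number we compute is a constant-degree rational function of $\Omega$, so this costs a constant factor. A feasible program is unbounded exactly when its optimal objective depends on $\Omega$. Otherwise, one maximum computation gives a sufficiently large numerical $\Omega$.

**Smallest enclosing ball.** Use $(q,|q|^2,1)$ for a point $q$, and $(-2z,1,|z|^2-\rho^2)$ for a ball with center $z$ and radius $\rho$.

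Let $\mathrm{opt}(S)$ be a candidate of maximum value contained in $S$. Brute force finds it in $O(\log|S|)$ EREW time with polynomial work. Fix $B^*=\mathrm{opt}(H)$. We use two facts.

* **(F1)** No member of $S$ violates $\mathrm{opt}(S)$.
* **(F2)** Every nonoptimal candidate is violated by a member of $B^*$.

For (F2), suppose no member of $B^*$ violates $B$. Adding these members one at a time and using locality gives $w(B)=w(B\cup B^*)=w(H)$.

We identify constraints and candidates with their vectors. Arrays may contain repetitions and *blanks*, which are zero vectors. For an array $P$, let $P(y)$ be the fraction of positions holding a vector $p$ with $\langle p,y\rangle>0$. These positions form the *range* of $y$. In particular, if $X$ is an array of candidates, $X(h)$ is the fraction that $h$ violates.

An array $Y$ of entries of $P$ is an *$\varepsilon$-approximation* of $P$ if $|Y(y)-P(y)|\le\varepsilon$ for all $y$. Errors add under composition. Equal-length $\varepsilon$-approximations of equal-length blocks concatenate to an $\varepsilon$-approximation.

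Logarithms are binary. Array lengths and reciprocals of error parameters are powers of two, and error parameters are at most $1/2$. Hidden constants depend only on $\kappa$ and $k$, and $n$ is sufficiently large.

### Two standard tools

**Expanders.** The Margulis–Gabber–Galil graph on $\mathbb Z_s^2$ consists of eight affine permutations. Its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$ [HLW, §8]. For $2s^2$ vertices, pair each permutation with both translations of $\mathbb Z_2$. For $s^2$ vertices, list each permutation twice.

Taking powers gives a constant $\Delta$, a power of two, with the following property. For every power of two $q$ and every $\ell\ge1$, there are $D=\Delta^\ell$ permutations $\pi_1,\dots,\pi_D$ of $[q]$ such that every $f:[q]\to[0,1]$, with mean $\bar f$, satisfies

$$\frac1q\sum_v\Big(\frac1D\sum_e f(\pi_ev)-\bar f\Big)^2\le4^{-\ell}.\tag{1}$$

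The same holds for their inverses. By extending walks one step at a time, we tabulate all values $\pi_ev$ in $O(\ell)$ time and $O(qD)$ work. By Cauchy–Schwarz, the fraction of edges $(v,\pi_ev)$ going from a set $U$ to a set $V$ is at least

$$|U||V|/q^2-2^{-\ell}.\tag{2}$$

**Cuttings** [CF, Ma]. For any multiset of $m$ hyperplanes in $\mathbb R^k$, space can be covered by $O(\varepsilon^{-k})$ closed, possibly unbounded simplices, each with its interior crossed by at most $\varepsilon m$ hyperplanes. We use this only in the analysis.

## 3. EREW primitives

**Lemma 4.** Let $P$ consist of $q$ equal-length blocks, and let $Z_v$ be the concatenation of blocks $\pi_1v,\dots,\pi_Dv$. Then $Z_v$ is an $\varepsilon$-approximation of $P$ for all but a fraction $4^{-\ell}\varepsilon^{-O(1)}$ of the indices $v$.

*Proof.* Take an $(\varepsilon/2)$-cutting for the hyperplanes $p^\perp$, over the nonzero entries $p$ of $P$. On each relatively open face of each simplex, all but $\varepsilon|P|/2$ of the linear forms have constant sign. Hence there are $O(\varepsilon^{-k})$ pairs of position sets $L\subseteq U$, with $|U\setminus L|\le\varepsilon|P|/2$, such that every range lies between the members of some pair.

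For each of these sets, apply (1) with $f(v)$ the density of the set in block $v$. Its densities in $Z_v$ and $P$ differ by more than $\varepsilon/2$ for at most a fraction $4^{1-\ell}/\varepsilon^2$ of the indices. If $v$ is exceptional for none of the sets, then $Z_v$ is an $\varepsilon$-approximation. ∎

**Lemma 5 (Reduce).** An array of length $m$ has an $\varepsilon$-approximation of length $\varepsilon^{-O(1)}$ that can be computed in $O(1+\log m)$ time and $m\varepsilon^{-O(1)}$ work. The output length depends only on $m$ and $\varepsilon$.

*Proof.* We first give a *basic step*. For suitable constants $\gamma>0$ and $b\ge2$, it replaces an array of sufficiently large length $g$ by a $g^{-\gamma}$-approximation of length at most $\sqrt g$. It takes $O(\log g)$ time and at most $g^b$ work.

Apply Lemma 4 with singleton blocks and the largest $\ell$ such that $\Delta^\ell\le\sqrt g$. Some $Z_v$ has the required accuracy, so it suffices to compute the error of every $Z_v$.

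For any range, the system $\langle p,z\rangle\ge1$ on the range and $\langle p,z\rangle\le0$ off it is feasible. A minimal face of this polyhedron is the solution set of at most $k$ equations of the form $\langle p,z\rangle=0$ or $\langle p,z\rangle=1$. Taking one solution of each consistent system of this form gives $O(g^k)$ *test vectors* that realize all ranges. Evaluate every $Z_v$ on all test vectors and keep the best.

Now fix a sufficiently large $g_*=\varepsilon^{-O(1)}$. Let $m_i$ be the current length and put $\rho_i=m/m_i$. While $m_i\ge g_*$, apply the basic step to groups of length

$$g_i=\min\{m_i,\;g_*\rho_i^{1/(2b)}\},$$

rounded down to a power of two.

Iteration $i$ shrinks the array by a factor of at least $\sqrt{g_i}\ge2$. Thus $\sum_i\log g_i\le2\log m$, which bounds the time. The work is at most $\sum_i mg_*^b/\sqrt{\rho_i}=O(mg_*^b)$. The error is at most

$$\sum_i m_i^{-\gamma}+\sum_i\big(g_*\rho_i^{1/(2b)}/2\big)^{-\gamma}=O(g_*^{-\gamma})\le\varepsilon.\qquad∎$$

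**Lemma 6 (Distribute).** Given $P$, $q$, accuracy $\varepsilon$ and failure fraction $\eta$, we can produce $q$ arrays of $\varepsilon^{-O(1)}$ entries of $P$, all but $\eta q$ of which are $\varepsilon$-approximations of $P$. The time is $O(\log\frac1{\varepsilon\eta}+|\log(|P|/q)|)$. The work is $|P|\varepsilon^{-O(1)}+q(\varepsilon\eta)^{-O(1)}$.

*Proof.* If $|P|<q$, replicate $P$ to length $q$. Cut $P$ into $q$ blocks and Reduce each with error $\varepsilon/4$. From the reduced blocks, form the arrays $Z_v$ of Lemma 4. Some $\ell=O(\log\frac1{\varepsilon\eta})$ makes all but $\eta q$ of them accurate to a further $\varepsilon/4$. Finally, Reduce each $Z_v$ with error $\varepsilon/4$.

To keep reads exclusive, make $D$ copies of each reduced block and let $v$ read the $e$-th copy of block $\pi_ev$. ∎

**Lemma 7 (Estimate).** Given a constraint array $A$, a candidate array $X$, accuracy $\varepsilon$ and failure fraction $\eta$, we can give each position of $A$ an estimate of $X(h)$ for its entry $h$. All but $\eta|A|$ estimates are *accurate*, meaning within $\varepsilon$. The time is $O(\log\frac1{\varepsilon\eta}+|\log(|X|/|A|)|)$. The work is $(|A|+|X|)\varepsilon^{-O(1)}$, independently of $\eta$.

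*Proof.* Let $g=(\varepsilon\eta)^{-O(1)}$ bound the factor multiplying $q$ in the work bound of Lemma 6. If $|A|\ge g$, cut $A$ into $q=|A|/g$ blocks and Distribute $X$ to these blocks. Otherwise, treat $A$ as one block and Reduce $X$. This fits the time bound because $|A|<g$.

Broadcast each summary $Y$ within its block, and use $Y(h)$ as the estimate. ∎

The next lemma is a lossy form of expander routing; compare [Pi].

**Lemma 8 (Compact).** Suppose that at most $\alpha^2m/8$ positions of an array of length $m\ge1/\alpha$ are marked. We can copy all but $\eta m$ of the marked entries to distinct positions of an otherwise blank array of length $\alpha m$. This takes $O(\log\frac1{\alpha\eta})$ time and $O(m)$ work. Each marked position learns whether it was copied.

*Proof.* Take the least $\ell$ with $16\cdot4^{-\ell}/\alpha^2\le\eta$, and let $D=\Delta^\ell$. If $D>m$, use prefix sums.

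Otherwise, form blocks of length $D$ and write positions as $(v,e)$. Each block owns two output buffers of length $\alpha D/2$. Call a block *crowded* if it has more than $\alpha D/2$ marks. At most a fraction $\alpha/4$ of the blocks are crowded.

An uncrowded block packs its marked entries into its first buffer, using prefix sums. A crowded block sends each marked entry $(v,e)$ to $(\pi_ev,e)$. There are no collisions. A block receiving at most $\alpha D/2$ entries packs them into its second buffer and acknowledges them.

Apply (1) to the inverse permutations and the indicator of the crowded blocks. The fraction of blocks receiving too many entries is at most $4^{-\ell}/(\alpha/4)^2\le\eta$. These blocks receive at most $\eta m$ entries in total. ∎

## 4. Proof of Theorem 1

Choose the following parameters.

* $\theta$ is a constant power of $1/2$ with $\theta\le1/(8\kappa)$.
* $K$ is the power of two in $[\log n,2\log n)$.
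* $T$ is the least power of two that is at least $2\log n/(\theta\log K)$. Thus $T\le K/4$ and $T=K^{1-o(1)}$.
* $M=n/K^C$, where the integer constant $C$ is fixed in §4.5.

The algorithm makes $\kappa+1$ *passes*. It keeps a list $F$ of at most $M/2$ *protected* constraints, initially empty.

A pass has $T$ rounds. Round $s$ produces an array $X_s$ of $M$ candidates. Let $X$ be the concatenation of $X_1,\dots,X_T$. We will prove two properties of a pass.

* **(A)** Every $h\in F$ satisfies $X(h)\le2\theta$.
* **(B)** All but $O(M/K)$ constraints $h\in H$ satisfy $X(h)\le4\theta$.

A *pool* will ensure (A), and a sequence of *levels* will ensure (B). Both are initialized afresh in every pass.

### 4.1 One pass

The pool $W$ has length $M$. Initially its first half contains $F$, padded with blanks, and its second half is blank. Write $W_s$ for its contents at the start of round $s$.

The levels are arrays $H_0,\dots,H_J$ of lengths $n_j=n/2^{j^2}$, where $J$ is least with $n_J\le M/K$. Initially $H_0=H$ and the other levels are blank. Since $J=O(\sqrt{\log K})$, we have $2^{O(J)}=K^{o(1)}$. For $j<J$, set

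$$Q_j=\frac{2^{j+1}}\theta,\qquad \beta_j=\frac{n_{j+1}}{Q_jn_j}=\theta\,2^{-3j-2},\qquad \varepsilon_j=\frac{\theta\beta_j^2}{32}.$$

Also put $\eta=K^{-C-1}$. For large $n$, we have $Q_j\le T$ and $\eta\le\beta_j^2/16$.

Level $j$ divides the $T$ rounds into $Q_j$ equal consecutive *epochs*. Each of them owns a segment of $H_{j+1}$ of length $\beta_jn_j$.

Round $s$ has four steps.

1. For each level $j<J$ beginning an epoch, Distribute $H_j$ into $M$ summaries, with accuracy and failure fraction $\varepsilon_j$. Keep these summaries throughout the epoch.
2. Distribute $W_s$ into $M$ summaries, with accuracy and failure fraction $K^{-5}$. For each $u\in[M]$, let $X_s[u]$ be $\mathrm{opt}$ of the union of the $u$-th summaries of the pool and of all levels $j<J$.
3. Start background job $s$, described in §4.2, on private copies of $W_s$ and $X_s$. Advance all running jobs by $c_1\log K$ steps, where $c_1$ is a sufficiently large constant. Write their finished outputs into $W$.
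4. Process the levels $j<J$ that are ending an epoch, in decreasing order of $j$. Let $X'$ be the concatenation of the candidate arrays of that epoch. Estimate $X'(h)$ on $H_j$, with accuracy $\theta$ and failure fraction $\eta$. Mark the positions with estimate at least $2\theta$. Compact them, with parameters $\beta_j$ and $\eta$, into the epoch's segment of $H_{j+1}$.

Entries are never deleted during a pass. The epochs are nested, so each $H_j$ is unchanged during each of its own epochs.

If the $u$-th pool summary is accurate, then (F1) gives $W_s(X_s[u])\le K^{-5}$. The same reasoning applies to each level. Counting violating pairs in two ways, with averages taken over positions, gives

$$\operatorname*{avg}_{h\in W_s}X_s(h)\le2K^{-5},\qquad \operatorname*{avg}_{h\in H_j}X_s(h)\le2\varepsilon_j.\tag{3}$$

In step 4, a marked position with an accurate estimate has $X'(h)\ge\theta$. By (3) and Markov's inequality, the marked fraction is at most $2\varepsilon_j/\theta+\eta\le\beta_j^2/8$. So Lemma 8 applies.

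### 4.2 The background jobs and property (A)

For $i\ge0$, put

$$t_i=2^i,\qquad \alpha_i=K^{-2t_i},\qquad \eta_i=K^{-10t_i},\qquad \theta_i=\frac\theta2+\frac{2i+1}K.$$

Let $I$ be least with $\eta_IM<1$. Then $1\le I=O(\log K)$ and $\alpha_IM\ge\eta_{I-1}M\ge1$.

Job $s$ runs stages $i=0,\dots,I$ in order. Stage $i$ does the following.

* Estimate $X_s(h)$ on $W_s$, with accuracy $1/K$ and failure fraction $\eta_i$.
* Mark each position whose estimate is at least $\theta_i$ and which no earlier stage of this job has copied.
* Compact the marked entries with parameters $\alpha_i$ and $\eta_i$.
* Output $K^{t_i}$ copies of the compacted array.

The output has length $MK^{-t_i}$ and goes to its own reserved segment in the second half of $W$. All segments fit, because $T\sum_iMK^{-t_i}\le2TM/K\le M/2$.

**Lemma 9.** Every call to Compact in job $s$ satisfies the hypothesis of Lemma 8. Every position of $W_s$ whose entry satisfies $X_s(h)\ge\theta$ is copied at some stage.

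*Proof.* At stage $0$, a marked position with an accurate estimate has $X_s(h)\ge\theta/2$. By (3), the marked fraction is at most

$$4K^{-5}/\theta+K^{-10}\le K^{-4}/8=\alpha_0^2/8.$$

Now consider a position marked at stage $i\ge1$ whose estimates at stages $i-1$ and $i$ are both accurate. Its earlier estimate was at least $\theta_i-2/K=\theta_{i-1}$. So it was marked at stage $i-1$, and Compact missed it. By induction, the marked fraction at stage $i$ is therefore at most

$$\eta_i+2\eta_{i-1}\le3K^{-5t_i}\le\alpha_i^2/8.$$

At stage $I$, every estimate is accurate and Compact misses nothing, because $\eta_IM<1$. Since $\theta-1/K\ge\theta_I$, every remaining position with $X_s(h)\ge\theta$ is copied. ∎

Stage $i$ takes $O(t_i\log K)$ time. The $t_i$ double, so stages $0,\dots,i$ together also take $O(t_i\log K)$ time. We choose $c_1$ so that **the output of stage $i$ of job $s$ is present in $W_{s+t_i}$**.

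Jobs still running after round $T$ are abandoned. For the analysis only, we let them finish, which defines $W_s$ for $s>T$.

*Proof of (A).* Fix $h\in F$, and let $\mu_s$ be its number of copies in $W_s$. This sequence is nondecreasing and lies between $1$ and $M$. Call a round $s\le T$ *heavy* if $X_s(h)\ge\theta$.

In a heavy round, Lemma 9 shows that all $\mu_s$ copies are copied by job $s$. Some stage $i$ copies at least $\mu_s/(I+1)\ge\mu_s/\sqrt K$ of them. With $t=t_i\ge1$, we obtain

$$\mu_{s+t}\ge\mu_sK^{t-1/2}\ge\mu_sK^{t/2}.\tag{4}$$

Take the first heavy round $s$ and its interval $[s,s+t)$. Repeat from the first heavy round not yet covered. This covers all heavy rounds by disjoint intervals. By (4), their total length is at most $2\log M/\log K\le\theta T$.

Heavy rounds therefore contribute at most $\theta$ to $X(h)$. The other rounds also contribute at most $\theta$. ∎

### 4.3 Property (B)

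Call a constraint *lost* if one of its copies reaches $H_J$, receives an inaccurate estimate in step 4, or is missed by Compact in step 4. The number of lost constraints is at most

$$n_J+2\eta\sum_{j<J}Q_jn_j=O(M/K).$$

Suppose $h$ is not lost. Follow its position in $H_0$. Whenever the followed position is marked at the end of an epoch, switch to its new copy in the next level. The epochs traversed in this way partition the $T$ rounds.

An epoch that ends without a mark has $X'(h)<3\theta$. At most one traversed epoch per level ends with a mark. These epochs cover at most a fraction $\sum_j1/Q_j\le\theta$ of the rounds. Hence $X(h)\le4\theta$, which proves (B).

### 4.4 Finding the optimum

After each pass, Estimate $X(h)$ on $H$ with accuracy $\theta$ and failure fraction $1/(2n)$. All estimates are then accurate. Using prefix sums, append to $F$ the constraints whose estimate exceeds $5\theta$. By (B) there are $O(M/K)$ of them, so $|F|\le M/2$ throughout.

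Suppose that no candidate of the pass is optimal. By (F2), some $h\in B^*$ has $X(h)\ge1/\kappa\ge8\theta$. By (A), this constraint was not protected, and it is now appended to $F$.

This can happen in at most $\kappa$ passes. Hence one of the $\kappa+1$ passes generates an optimal candidate. We output a candidate of maximum value among all those generated.

### 4.5 Time, work and processors

In step 2, each union has $K^{O(1)}+J2^{O(J)}=K^{O(1)}$ entries, so the step takes $O(\log K)$ time. One execution of step 2, or one whole job, uses at most $MK^{c_2}$ work. For large $n$, the exponent $c_2$ can be taken independent of $C$. For jobs, this uses the fact that the work in Lemmas 7 and 8 does not depend on the failure fraction.

Set $C=\lceil c_2\rceil+2$. Give each job $MK^{c_2}$ dedicated processors, for a total of at most $n/K$. All executions of step 2 together use $O(n/K)$ work.

For one epoch of level $j$, steps 1 and 4 take $O(\log K)$ time, because all the array lengths involved lie between $n/K^{O(1)}$ and $n$. They use $(n_j+TM)2^{O(j)}$ work. There are $2^{O(J)}\le T$ epochs in total, and their combined work is

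$$\sum_{j<J}Q_j(n_j+TM)2^{O(j)}\le n\sum_j2^{O(j)-j^2}+TMK^{o(1)}=O(n).$$

The operations in §4.4 take $O(\log n)$ time and $O(n)$ work. Altogether there are $O(T\log K)=O(\log n)$ parallel steps and $O(n)$ operations.

All array lengths, and the entire schedule, depend only on $n$, which is broadcast at the start. Outside the jobs, every parallel step is a loop over a predetermined index range. Dividing each range evenly among $n/\log n$ processors gives total time $O(\log n)$. This proves Theorem 1. ∎

## 5. Sublogarithmic time

Put $\Lambda=\lceil\log\log n\rceil$. Let $\tau=1$ for arithmetic rounds and $\tau=\Lambda$ for the CRCW PRAM. We treat the two models together, using three operations.

* **Brute force.** For $s$ constraints, $\mathrm{opt}$ takes $O(1)$ time with $O(s^{2\kappa})$ processors.
* **Approximate compaction.** At most $s$ marked entries of an array of length at most $n$ can all be placed in an array of length $2s$. This is free in arithmetic rounds. On the CRCW PRAM it takes $O(\Lambda)$ time and linear work [GZ].
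* **Nets.** An *$\varepsilon$-net* of $P$ is a set of entries that meets the range of every $y$ with $P(y)>\varepsilon$.

**Lemma 10.** There is a constant $a\ge1$ such that, for $m\le n$ and $\Lambda\le r\le n$, a $(1/r)$-net of size at most $(r\log n)^a$ for an array of length $m$ can be computed in $O(\tau)$ time with $mr^a$ processors.

We prove Lemma 10 in §6.

**Lemma 11.** The problem can be solved in $O(\Lambda\tau)$ time with $n\Lambda^{O(1)}$ processors.

*Proof.* Put $c=1/(4\kappa a)$, $p=n\Lambda^{3/c}$ and $m_0=n$. Let $r_j$ be the least power of four that is at least $(p/m_j)^c$, and put $m_{j+1}=m_j/\sqrt{r_j}$. Stop at the first index $L$ with $r_L>m_L$. Since $p/m_{j+1}\ge(p/m_j)^{1+c/2}$, we have $L=O(\Lambda)$.

Keep arrays $H_0,\dots,H_L$ of lengths $m_0,\dots,m_L$. Initially $H_0=H$ and the others are blank. Repeat the following $\kappa L+1$ times.

1. Compute a $(1/r_j)$-net of every $H_j$, in parallel.
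2. Compute $x=\mathrm{opt}$ of the union of the nets.
3. For all $j<L$ simultaneously, copy the violators of $x$ in $H_j$ to a fresh segment of $H_{j+1}$ of length $2m_j/r_j$.

By (F1), $H_j$ has at most $m_j/r_j$ violators. In particular, $H_L$ has none. The segments fit because $\sqrt{r_j}\ge\Lambda^{3/2}\ge2(\kappa L+1)$.

Each net needs $m_jr_j^a=O(p)$ processors. The union of the nets has size at most $n^{1/(4\kappa)+o(1)}$, so brute force is affordable. Each iteration therefore takes $O(\tau)$ time.

If $x$ is not optimal, then some member of $B^*$ violates it, and the highest level containing that member increases. This can happen at most $\kappa L$ times. So the best candidate generated is optimal. ∎

To remove the extra processors, we use Clarkson's recursion with groupwise nets, as in [Ch].

Consider an instance of size $m$ and a parameter $r$, and put $r'=r/\theta$. Cut the instance into sufficiently large groups of size $r^{O(1)}$, and Reduce each with error $1/r'$. The union $R$ of the outputs is a $(1/r')$-net of size at most $m/r'$.

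Start with $V=\emptyset$. Repeat $\kappa+1$ times: compute $\mathrm{opt}(R\cup V)$ recursively, and append its violators to $V$ by approximate compaction. Each nonoptimal answer adds a new member of the instance's $B^*$ to $V$, so one answer is optimal.

Each subproblem has length at most $(2\kappa+1)m/r'\le m/r$. The overhead is $mr^{O(1)}$ work and $O(\log r+\Lambda)$ time. We apply this recursion in two ways.

**With $n$ processors.** Take $r=\Theta(\Lambda^\delta)$, for a constant $\delta>0$ small enough that the overhead work is $O(n\Lambda)$. After constantly many levels of recursion, $n$ processors suffice for Lemma 11. The total time is $O(\Lambda\tau)$.

**With linear work.** At depth $i$, take $r=2^{2i+1}$, so that subproblems at that depth have size $n/2^{i^2}$. The total overhead work is $\sum_i2^{O(i)}n/2^{i^2}=O(n)$. At some depth $O(\sqrt{\log\Lambda})$, all calls to Lemma 11 together also use $O(n)$ work. The CRCW time is $2^{O(\sqrt{\log\Lambda})}\Lambda^2=\Lambda^{2+o(1)}$.

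Given Lemma 10, this proves Theorem 3 and the upper bound in Theorem 2.

**The lower bound in Theorem 2.** Finding a maximum is a linear program. For fixed $n$, an algorithm with boundedly many arithmetic rounds uses finitely many polynomials. Restrict the inputs to permutations of a sufficiently rapidly increasing sequence. The sign of each polynomial then depends only on the relative order of its $O(1)$ arguments, so each test can be simulated by $O(1)$ comparisons. Finding a maximum with $O(n)$ comparisons per round requires $\Omega(\log\log n)$ rounds [Va].

## 6. Proof of Lemma 10

### 6.1 The CRCW PRAM

This case follows the approach of [GR]. We use Ajtai's theorem [Aj] that the number of ones among $g$ bits can be estimated within a factor of two in constant time with $g^{O(1)}$ processors.

Modify the basic step of Lemma 5 for a group $G$ as follows. Accept $Z_v$ if, on every test vector, the estimated densities satisfy $\widehat G\le4\widehat Z_v+2g^{-\gamma}$. A $g^{-\gamma}$-approximation is always accepted. Any accepted array satisfies

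$$G(y)\le16Z_v(y)+4g^{-\gamma}\quad\text{for all }y.\tag{5}$$

Choose the first accepted array. Given the expander tables, this takes constant time and $g^b$ processors, after increasing $b$. All the tables can be built beforehand in $O(\Lambda)$ time, by composing affine maps in balanced trees.

Use the group sizes of Lemma 5, with $g_*=r^{O(1)}$. Stop once the length is below a threshold $m_*=(r\log n)^{O(1)}$. While $g_i<m_i$, the ratio $\rho_i$ grows doubly exponentially. After that, each iteration takes at least a square root of the length. So there are $O(\Lambda)$ iterations.

If the output misses the range of $y$, then (5) gives

$$P(y)\le4\sum_i16^ig_i^{-\gamma}\le O(g_*^{-\gamma})+(\log n)^{O(1)}m_*^{-\gamma}.$$

This is at most $1/r$ for suitable $g_*$ and $m_*$. The processor count is $mr^{O(1)}$.

### 6.2 Arithmetic rounds

Here we build nets from quantiles. The first lemma is a form of approximate sorting [AKSS, AA], and we include a proof.

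**Lemma 12.** Given $m\ge1/\varepsilon$ totally ordered elements, two rounds of $m(\log\log m/\varepsilon)^{O(1)}$ comparisons suffice to name, for every $\beta\in[0,1]$, an element of rank within $\varepsilon m$ of $\beta m$.

*Proof.* We first use one round and $m(\log m/\varepsilon)^{O(1)}$ comparisons. Let $s=\lfloor\varepsilon m/(c\log m)\rfloor$ for a large constant $c$. If $s=0$, compare all pairs. Otherwise, compare along an expander in which any two sets of size $s$ are joined by an edge. By (2), degree $(m/s)^{O(1)}$ suffices.

Take any interval $I_0$ of $6s$ consecutive elements in the true order. Put $t=\lceil\log s\rceil$, and suppose first that there is room for the next $t$ such intervals $I_1<\dots<I_t$ above it.

Put $G_t=I_t$. For $i=t-1,\dots,0$, choose a maximal set $B_i\subseteq I_i$ that has size at most $2s$ and at most $2|B_i|$ neighbors in $G_{i+1}$. Put $G_i=I_i\setminus B_i$.

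Inductively, $|G_{i+1}|>5s$. Every set of size at least $s$ therefore has more than $4s$ neighbors in $G_{i+1}$. It follows that $|B_i|<s$ and $|G_i|>5s$. By maximality, every nonempty $S\subseteq G_i$ of size at most $s$ has more than $2|S|$ neighbors in $G_{i+1}$.

Thus each element of $G_0$ reaches $s$ elements of $G_t$ by increasing paths. It then reaches all but fewer than $s$ of the elements above $I_t$. So all but fewer than $s$ elements of $I_0$ are provably below all but $O(s\log m)$ of their successors. This conclusion is trivial if there is no room for $I_t$.

The symmetric statement holds for predecessors. Hence every interval of length $6s$ contains an element whose rank the answers determine to within $O(s\log m)$. For large $c$, some element therefore has rank provably within $\varepsilon m$ of $\beta m$.

To reduce the number of comparisons, first apply this procedure in blocks of size $g=(\log m/\varepsilon)^{O(1)}$. If $g\ge m$, simply compare all pairs. Keep $1/\varepsilon$ evenly spaced approximate quantiles of each block. These representatives preserve the fraction of elements below any threshold to within $O(\varepsilon)$. Apply the one-round procedure to the $m/(\varepsilon g)$ representatives, and rescale $\varepsilon$ by a constant. ∎

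Say that a set $\Gamma$ of vectors *splits* $p$ if $\langle p,\cdot\rangle$ takes both a positive and a negative value on $\Gamma$. The next lemma combines Megiddo's pairing and projection [Me] with many simultaneous quantiles, as in [FLT].

**Lemma 13.** Let $P$ be an array of $m$ vectors in $\mathbb R^k$, where $m,1/\varepsilon\le n^{O(1)}$. In $O(1)$ arithmetic rounds with $m(\Lambda/\varepsilon)^{O(1)}$ processors, we can find $\varepsilon^{-O(1)}$ sets of at most $2^k$ vectors such that:

* the cones they generate cover $\mathbb R^k$;
* each set splits at most $\varepsilon m$ entries of $P$.

Each generator is a constant-size rational expression in the entries.

*Proof.* We use induction on $k$. For $k=1$, take $\{1\}$ and $\{-1\}$.

For $k>1$, let $\delta$ be a sufficiently small constant multiple of $\varepsilon$. Replicate $P$ if necessary so that $m\ge1/\delta$. Write $p=(p',p_k)$. If $p_k\ne0$, define $f_p(y')=-\langle p',y'\rangle/p_k$, so that

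$$\langle p,(y',z)\rangle=p_k\,(z-f_p(y')).\tag{6}$$

If $p_k=0$, put $f_p=0$.

Place an expander with $2^{-\ell}=\delta^2$ on the positions of $P$. Form an array of $2mD$ linear forms on $\mathbb R^{k-1}$. It contains $f_p-f_q$ for each edge $(p,q)$, and $D$ copies of each $p'$. Apply the inductive hypothesis with error $\delta^2$. Each resulting set $\Gamma$ splits at most a fraction $2\delta^2$ of the edge forms, and at most a fraction $2\delta^2$ of the vectors $p'$.

Fix such a set $\Gamma$, and let $\bar g$ be the sum of its members. Order the positions lexicographically by $(f_p(\bar g),\text{index})$, and call this order $\prec$. For $g\in\Gamma$, let $\prec_g$ be the order by $(f_p(g),f_p(\bar g),\text{index})$. The endpoints of an unsplit edge are ordered in the same way by $\prec$ and $\prec_g$.

Let $S$ and $S_g$ be equal-length prefixes of these two orders. Every edge from $S\setminus S_g$ to $S_g\setminus S$ is split. By (2), $(|S\setminus S_g|/m)^2\le3\delta^2$, and so

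$$|S\setminus S_g|=|S_g\setminus S|\le2\delta m.\tag{7}$$

For $i=0,\dots,1/\delta$, use Lemma 12 to find a position whose $\prec_g$-rank is within $\delta m$ of $i\delta m$. Let $z_{g,i}$ be its value $f_p(g)$, and put $\Gamma_i=\{(g,z_{g,i}):g\in\Gamma\}$. With $e_k$ the last unit vector, output the sets

$$\Gamma_0\cup\{-e_k\},\qquad \Gamma_i\cup\Gamma_{i+1}\ \ (0\le i<1/\delta),\qquad \Gamma_{1/\delta}\cup\{e_k\}.$$

All sets $\Gamma$ and generators $g$ are processed in parallel.

*Covering.* Given $(y',z)$, write $y'=\sum_{g\in\Gamma}\lambda_gg$ for some $\Gamma$, with all $\lambda_g\ge0$. Put $\phi_i=\sum_g\lambda_gz_{g,i}$. Then $z\le\phi_0$, or $z\ge\phi_{1/\delta}$, or $\phi_i\le z\le\phi_{i+1}$ for some $i$. In each case, $(y',z)$ lies in the corresponding cone.

*Splitting.* An entry with $p_k=0$ is split only if $\Gamma$ splits $p'$. Consider an entry with $p_k\ne0$. By (6), it is not split by $\Gamma_i\cup\Gamma_{i+1}$ if all its $\prec_g$-ranks are at most $(i-1)\delta m$, or if all exceed $(i+2)\delta m$. By (7), only $3\delta m+4|\Gamma|\delta m=O(\delta m)$ positions satisfy neither condition.

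Similarly, such an entry is not split by the bottom set if all its ranks exceed $\delta m$. It is not split by the top set if all its ranks are at most $(1-\delta)m$. Every output set therefore splits $O(\delta m)\le\varepsilon m$ entries.

Each level of the induction adds $O(1)$ rounds and changes the parameters polynomially. This gives the stated bounds. ∎

To obtain a net, apply Lemma 13 with $\varepsilon=1/r$ and test every entry against every generator. For each output set $\Gamma$ and each $g\in\Gamma$, select an entry that is positive on $g$ and not split by $\Gamma$, if one exists. This selects $r^{O(1)}$ entries.

Suppose $P(y)>1/r$, and write $y=\sum_{g\in\Gamma}\lambda_gg$ with all $\lambda_g\ge0$. Some entry not split by $\Gamma$ is positive on $y$. It is therefore positive on some $g$ with $\lambda_g>0$. So an entry was selected for $(\Gamma,g)$. That entry is positive on $g$ and nonnegative on all of $\Gamma$, and hence positive on $y$.

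The selected entries thus form a $(1/r)$-net. Since $r\ge\Lambda$, the processor count is $mr^{O(1)}$. This completes the proofs of Lemma 10 and of Theorems 2 and 3. ∎
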